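\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\Ss}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Chow rings of nested set toric varieties\\ via a retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feichtner and Yuzvinsky that the
algebra $D(\LL,\GG)$ of a finite atomic lattice $\LL$ with a building set
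$\GG$ is the integral Chow ring of the toric variety of the nested set fan.
We show that this variety is a retract of an open subset of a vector bundle
over a product of projective spaces, and we read off the Chow ring of that
open subset. The proof needs a single lemma on nested sets and uses neither
toric nor equivariant intersection theory.
\end{abstract}

\section{Introduction}

This article is concerned with the graded algebra $D=D(\LL,\GG)$ and the
smooth toric variety $X=X_{\Sigma(\LL,\GG)}$ that Feichtner and Yuzvinsky
attach to a finite atomic lattice $\LL$ and a building set $\GG$. Their main
theorem \cite[Thm.~3]{FY} identifies $D$ with the Chow ring of $X$. We give a
simpler proof of it, for all $\LL$ and $\GG$ and with integer coefficients.

Since $X$ is not complete, the classical presentation of Jurkiewicz and
Danilov \cite{Da} does not apply directly, and the difficulty is to show that
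the obvious relations are the only ones. In \cite{FY} this is deduced from the
description of rational equivalence among orbit closures in \cite{FS}, which
rests on a theorem about actions of solvable groups \cite{FMSS}. One can
instead quote the presentation of the Chow ring of an arbitrary smooth toric
variety; see \cite{Br}. The shortest proof of that presentation known to us,
and the work closest to ours, is by Edidin and More \cite[\S2.2]{EM}; see also
\cite{CE}. They apply excision to equivariant Chow groups. To reach $X$ in
this way one needs Cox's theorem that $X$ is the quotient of a free torus
action \cite{C1}, the construction of equivariant Chow rings by approximating
classifying spaces \cite{To,EG}, and their comparison with the Chow ring of a
quotient. In each approach one must also show that $\Sigma(\LL,\GG)$ is a
unimodular fan; compare \cite[Prop.~2, Thm.~4]{FY}.

Our proof replaces these general theories by two explicit maps. We take a sum
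of line bundles over a product of projective spaces and delete one subbundle
for each non-nested set. Ordinary excision shows that the remaining variety
$Y$ has Chow ring $D$. We then write down morphisms
\[
   X \stackrel{s}{\longrightarrow} Y \stackrel{r}{\longrightarrow} X,
   \qquad r\circ s=\mathrm{id}_X .
\]
The pullback $r^*\colon\Ch^*(X)\to D$ is injective because $r$ has a section,
and surjective because its image contains the generators. This is
Theorem~\ref{thm_main}. No cycle on $X$ other than a divisor is ever examined;
we do not even need to know that orbit closures generate the Chow groups. All
the combinatorics, including the fan property and unimodularity, comes from
Lemma~\ref{lem_atom}. Unlike the general results just quoted, the argument is
tailored to nested set fans.

Several ingredients are borrowed. The excision step is the non-equivariant
form of the one in \cite{EM}, and $Y$ is a small instance of the mixing spaces
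of \cite{To,EG}. The map $r$ follows Cox's description of morphisms to a toric
variety by line bundles and sections \cite{C2}. The map $s$ lifts the map to a
product of projective spaces used by De~Concini and Procesi \cite{DP}, and the
classes $y_G$ below are, up to sign, the simplicial generators of
\cite{Yu,BES}. What we have not seen elsewhere is the use of this lift as a
section, which lets one fixed variety compute the Chow ring in all degrees.
None of the works cited so far is needed in the proof. We assume only the
textbook facts (T1), (T2) and (C1)--(C4) stated below.

Here is the plan. Section~\ref{sect_alg} contains the definitions and the
lemma on nested sets. In section~\ref{sect_fan} we treat the fan. In
section~\ref{sect_Y} we define $Y$ and compute its Chow ring. In
section~\ref{sect_retract} we construct $r$ and $s$ and prove the theorem. We
close with two examples in section~\ref{sect_ex}.

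\section{Nested sets and the algebra $D(\LL,\GG)$}\label{sect_alg}

We first recall the notions of \cite{FK,FY}. Throughout, $\LL$ is a finite
lattice with least element $\hat0$ that is \emph{atomic}: each element is a
join of atoms. The letter $H$ always denotes an atom. For $G\in\LL$ we write
$\lf G\rf$ for the set of atoms $H\le G$, and $n_G$ for their number.

\begin{definition}\label{def_building}
A set $\GG\subseteq\LL\setminus\{\hat0\}$ is a \emph{building set} if the
following holds for each $J>\hat0$. Let $G_1,\dots,G_k$ be the maximal
elements of $\GG\cap[\hat0,J]$. Then there is a poset isomorphism
$[\hat0,J]\cong\prod_{i=1}^k[\hat0,G_i]$ that takes each $G_i$ to
$(\hat0,\dots,G_i,\dots,\hat0)$.

A set $\Ss\subseteq\GG$ is \emph{nested} if no antichain in $\Ss$ with two or
more elements has its join in $\GG$.
\end{definition}

We fix a building set $\GG$, and from now on $F$ and $G$ denote elements of
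$\GG$. Taking $J$ to be an atom shows that $\GG$ contains all atoms.
Singletons are nested, and so are subsets of nested sets.

\begin{definition}\label{def_D}
In the polynomial ring $\Z[x]=\Z[x_G:G\in\GG]$ put
\[
   x_\Ss=\prod_{G\in\Ss}x_G\quad(\Ss\subseteq\GG),\qquad\qquad
   y_G=\sum_{F\ge G}x_F\quad(G\in\GG).
\]
Let $\II$ be the ideal generated by the $x_\Ss$ for non-nested $\Ss$ and the
$y_H$ for atoms $H$. Then $D(\LL,\GG)=\Z[x]/\II$.
\end{definition}

We shall use repeatedly that a family $(c_G)$ in an abelian group is
determined, by descending induction on $G$, by the sums $\sum_{F\ge G}c_F$. In
particular, passing from the $x_G$ to the $y_G$ is an invertible change of
variables over~$\Z$.

Part (1) of the next lemma is well known (compare \cite[Prop.~2.8]{FK}), and
for $G\in\Ss$ part (2) is essentially an observation in \cite[\S5]{FY}.

\begin{lemma}\label{lem_atom}
Let $\Ss$ be nested and let $G\in\GG$.
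\begin{enumerate}
\item[\rm(1)] If $G\le\bigvee\Ss$, then $G\le F$ for some $F\in\Ss$.
\item[\rm(2)] There is an atom $H=H(\Ss,G)\le G$ such that, for all $F\in\Ss$,
\[
      F\ge H\iff F\ge G .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Keeping only the maximal members of $\Ss$, we may assume that $\Ss$ is an
antichain. Put $J=\bigvee\Ss$ and identify $[\hat0,J]$ with
$\prod_i[\hat0,G_i]$ as in Definition~\ref{def_building}, numbered so that
$G\le G_1$. Each $F\in\Ss$ lies below some $G_i$, and if $i\ne1$ its first
coordinate is $\hat0$. Joins are taken coordinatewise, so the members of $\Ss$
below $G_1$ have join $G_1\in\GG$. As $\Ss$ is a nested antichain, there is
exactly one such member. Hence $G_1\in\Ss$.

(2) The set $\TT=\{F\in\Ss:F\not\ge G\}$ is nested, so $G\not\le\bigvee\TT$ by
(1). Since $\LL$ is atomic, some atom $H\le G$ satisfies
$H\not\le\bigvee\TT$. This atom lies below no member of $\TT$, as required.
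\end{proof}

The lemma gives the only additional relations in $D$ that we need.

\begin{proposition}\label{prop_nil}
For every $G\in\GG$ we have $y_G^{\,n_G}\in\II$.
\end{proposition}

\begin{proof}
Modulo the $y_H$, the power $(-y_G)^{n_G}$ equals
\[
   \prod_{H\in\lf G\rf}(y_H-y_G)
   \;=\;\prod_{H\in\lf G\rf}\ \sum_{F\ge H,\ F\not\ge G}x_F .
\]
In each monomial of the expansion, the indices have join $\ge G$, while no
index is $\ge G$. By Lemma~\ref{lem_atom}(1) they form a non-nested set.
\end{proof}

\section{The fan $\Sigma(\LL,\GG)$}\label{sect_fan}

Let $n$ be the number of atoms, and index the coordinates of $\R^n$ by the
atoms. Let $v_G\in\Z^n$ be the characteristic vector of $\lf G\rf$, and let
$V(\Ss)$ be the cone spanned by the $v_G$ with $G\in\Ss$. As in \cite{FY}, put
\[
    \Sigma(\LL,\GG)=\{V(\Ss):\Ss\text{ nested}\}.
\]
To see that this is a fan we show that nested expansions of a vector are
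unique, as Zelevinsky does for Boolean lattices \cite{Ze}. We recover the
coefficients from support functions of coordinate simplices, which are
familiar in this context from \cite{FeS,Po}.

\begin{proposition}\label{prop_fan}
Let $\Ss$ and $\TT$ be nested. The vectors $v_F$, $F\in\Ss$, are part of a
basis of $\Z^n$, and $V(\Ss)\cap V(\TT)=V(\Ss\cap\TT)$. Thus $\Sigma(\LL,\GG)$
is a unimodular fan whose rays correspond to the elements of $\GG$.
\end{proposition}

\begin{proof}
For $F,G\in\Ss$, the coordinate of $v_F$ at $H(\Ss,G)$ is $1$ if $F\ge G$ and
$0$ otherwise. So the matrix with rows $v_F$, $F\in\Ss$, has a maximal square
submatrix that is unitriangular after reordering. This proves the first claim.

Now let $w=\sum_F c_Fv_F$, where $c\in\R_{\ge0}^{\GG}$ is supported on a
nested set $\Ss$. For any $G\in\GG$ and $H\le G$ we have
$w_H=\sum_{F\ge H}c_F\ge\sum_{F\ge G}c_F$, with equality for $H=H(\Ss,G)$.
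Therefore
\[
      \sum_{F\ge G}c_F=\min_{H\le G}w_H\qquad\text{for all }G\in\GG .
\]
So $w$ alone determines $c$. If $w$ also lies in $V(\TT)$, it follows that $c$
is supported on $\Ss\cap\TT$.
\end{proof}

Let $X=X_{\Sigma(\LL,\GG)}$ be the complex toric variety of this fan. Write
$t_H$ for the coordinates on its torus $(\C^*)^n$, put $t^m=\prod_Ht_H^{m_H}$
for $m\in\Z^n$, and let $X_G$ be the closure of the orbit that belongs to the
ray through $v_G$. We use the following basic facts
\cite[\S\S1.4, 2.1, 3.1, 3.3]{F1}.

\begin{itemize}
\item[(T1)] $X$ is a smooth separated variety, covered by affine open sets
$U_\Ss$ for nested $\Ss$. The coordinate ring of $U_\Ss$ is spanned by the
$t^m$ with $\langle m,v_F\rangle\ge0$ for all $F\in\Ss$. In particular
$U_\emptyset$ is the torus.
\item[(T2)] The prime divisor $X_G$ meets $U_\Ss$ if and only if $G\in\Ss$,
and $\dv t^m=\sum_G\langle m,v_G\rangle X_G$. In particular
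$\dv t_H=\sum_{F\ge H}X_F$.
\end{itemize}

\section{The variety $Y(\LL,\GG)$}\label{sect_Y}

In this section we build a variety whose Chow ring is easily seen to be $D$.
We use four standard facts on Chow rings of smooth varieties
\cite[\S\S1.8, 2.5, 3.3, 8.1--8.4]{F2}.

\begin{itemize}
\item[(C1)] $\Ch^*$ is a contravariant functor to graded rings, compatible
with first Chern classes of line bundles. The projection formula holds, and
the class of a transversal intersection is the product of the classes.
\item[(C2)] $\Ch^*(\prod_i\PP^{d_i-1})=\Z[\eta_1,\eta_2,\dots]/(\eta_1^{d_1},
\eta_2^{d_2},\dots)$, where $\eta_i$ is the first Chern class of the
tautological line bundle of the $i$-th factor.
\item[(C3)] Pullback to the total space of a vector bundle is an isomorphism.
\item[(C4)] Restriction to the complement of finitely many closed subvarieties
is surjective. Its kernel is the sum of the images of their Chow groups.
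\end{itemize}

Consider the product of spaces of lines
\[
      P=\prod_{G\in\GG}\PP\bigl(\C^{\lf G\rf}\bigr),
\]
and let $M_G$ be the pullback to $P$ of the tautological line bundle of the
factor~$G$. For an atom $H$ the factor is a point and $M_H=P\times\C$. Define
line bundles $L_G=M_G\otimes\bigotimes_{F>G}L_F^{-1}$ by descending induction,
so that
\begin{equation}\label{eq_L}
      \bigotimes_{F\ge G}L_F=M_G .
\end{equation}
Let $E$ be the total space of $\bigoplus_GL_G$, and write $z_G$ for the
component in $L_G$ of a point $z\in E$. Let $Z_G\subset E$ be the divisor
$z_G=0$. For $\Ss\subseteq\GG$, the transversal intersection
$Z_\Ss=\bigcap_{G\in\Ss}Z_G$ is a subbundle of $E$.

\begin{definition}
$Y=Y(\LL,\GG)$ is the complement in $E$ of the subbundles $Z_\Ss$ with $\Ss$
not nested. Equivalently, $Y$ is the union of the open sets
\[
    W_\Ss=\{z\in E: z_G\ne0\text{ for all }G\notin\Ss\},
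    \qquad\Ss\text{ nested}.
\]
\end{definition}

\begin{proposition}\label{prop_ChY}
Sending $x_G$ to $[Z_G\cap Y]$ defines an isomorphism
$D(\LL,\GG)\cong\Ch^*(Y)$.
\end{proposition}

\begin{proof}
Send $x_G$ to $[Z_G]\in\Ch^*(E)$, which is the pullback of $c_1(L_G)$. By
\eqref{eq_L}, $y_G$ goes to the pullback of $c_1(M_G)$. So (C2) and (C3) give
\[
      \Ch^*(E)=\Z[x]\big/\bigl(y_G^{\,n_G}:G\in\GG\bigr).
\]
Both $E$ and $Z_\Ss$ are vector bundles over $P$, so the restriction
$\Ch^*(E)\to\Ch^*(Z_\Ss)$ is surjective by (C3). By the projection formula,
the image of $\Ch^*(Z_\Ss)$ in $\Ch^*(E)$ is then the ideal generated by
$[Z_\Ss]=x_\Ss$. By (C4), $\Ch^*(Y)$ is the quotient of $\Z[x]$ by the
$y_G^{\,n_G}$ and the $x_\Ss$ with $\Ss$ not nested. These elements lie in
$\II$ by Proposition~\ref{prop_nil}. They generate $\II$ because $n_H=1$ for
every atom~$H$.
\end{proof}

\section{$X_{\Sigma(\LL,\GG)}$ as a retract of $Y(\LL,\GG)$}
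\label{sect_retract}

It remains to compare the two varieties.

\begin{proposition}\label{prop_retract}
There are morphisms $r\colon Y\to X$ and $s\colon X\to Y$ such that
$r\circ s=\mathrm{id}_X$ and $r^*X_G=Z_G\cap Y$ as divisors, for all
$G\in\GG$.
\end{proposition}

\begin{proof}
\textbf{The map $r$.} By \eqref{eq_L}, the product $\tau_H=\prod_{F\ge H}z_F$
takes values in $M_H=P\times\C$. It is thus a regular function on $E$ with
divisor $\sum_{F\ge H}Z_F$. For $\tau^m=\prod_H\tau_H^{m_H}$ we get
\begin{equation}\label{eq_div}
      \dv\tau^m=\sum_G\langle m,v_G\rangle Z_G\qquad(m\in\Z^n).
\end{equation}
Hence $\tau^m$ is regular on $W_\Ss$ whenever $t^m$ is regular on $U_\Ss$, and
$t^m\mapsto\tau^m$ defines a morphism $W_\Ss\to U_\Ss$. These morphisms agree
on the dense open set $W_\emptyset$, so they glue to a morphism
$r\colon Y\to X$.

Given $G$ and a nested set $\Ss$, Proposition~\ref{prop_fan} provides
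$m\in\Z^n$ with $\langle m,v_F\rangle=\delta_{FG}$ for all $F\in\Ss$. By (T2)
and \eqref{eq_div}, $t^m$ is an equation for $X_G$ on $U_\Ss$, and $\tau^m$ is
an equation for $Z_G$ on $W_\Ss$. So $r^*X_G=Z_G\cap Y$.

\smallskip\noindent
\textbf{The map $s$.} For $G\in\GG$ consider the vector
$\theta_G=(t_H)_{H\in\lf G\rf}$ of regular functions on $X$. Let $\Ss$ be
nested and $H_0=H(\Ss,G)$. By (T2) and Lemma~\ref{lem_atom}(2), on $U_\Ss$ we
have
\[
      \dv t_{H_0}=\sum_{F\ge G}X_F\;\le\;\dv t_H
      \qquad\text{for all }H\in\lf G\rf .
\]
So on $U_\Ss$ the vector $\theta_G/t_{H_0}$ is regular, and one of its entries
is $1$. The lines spanned by these vectors therefore define a morphism
$\pi\colon X\to P$, and $\theta_G$ is a section of $\pi^*M_G$ with divisor
$\sum_{F\ge G}X_F$.

Using \eqref{eq_L} and descending induction, define rational sections
$\sigma_G$ of $\pi^*L_G$ by
\[
      \prod_{F\ge G}\sigma_F=\theta_G .
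\]
Taking divisors gives $\sum_{F\ge G}\dv\sigma_F=\sum_{F\ge G}X_F$ for all $G$,
whence $\dv\sigma_G=X_G$. So the $\sigma_G$ are regular, and they lift $\pi$
to a morphism $s=(\sigma_G)_{G\in\GG}\colon X\to E$. For $G\notin\Ss$ the
section $\sigma_G$ has no zero on $U_\Ss$. Thus
$s(U_\Ss)\subseteq W_\Ss\subseteq Y$.

Finally, $s^*\tau_H=\prod_{F\ge H}\sigma_F=\theta_H=t_H$ for each atom $H$. So
$r\circ s$ is the identity on the torus, and hence on $X$.
\end{proof}

We can now prove the theorem of Feichtner and Yuzvinsky.

\begin{theorem}\label{thm_main}
For every finite atomic lattice $\LL$ and every building set $\GG$ in $\LL$,
the toric variety $X_{\Sigma(\LL,\GG)}$ is smooth, and $x_G\mapsto[X_G]$
defines an isomorphism of graded rings
\[
      D(\LL,\GG)\;\cong\;\Ch^*\bigl(X_{\Sigma(\LL,\GG)}\bigr).
\]
\end{theorem}

\begin{proof}
Smoothness follows from Proposition~\ref{prop_fan}. By
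Propositions~\ref{prop_ChY} and~\ref{prop_retract}, the ring homomorphism
$r^*\colon\Ch^*(X)\to\Ch^*(Y)=D(\LL,\GG)$ sends $[X_G]$ to $x_G$, so it is
surjective. It is injective because $s^*r^*=\mathrm{id}$. Its inverse is the
required isomorphism.
\end{proof}

\section{Examples}\label{sect_ex}

We trace the construction through two lattices that also appear in
\cite[\S7]{FY}.

\medskip\noindent
\textbf{The partition lattice $\Pi_3$.} There are three atoms, any two of
which have join $\hat1$, and $\GG=\LL\setminus\{\hat0\}$. The variety $X$
consists of the pairs $(u,\ell)$, where $\ell\subset\C^3$ is a line through
the origin contained in at most one coordinate plane, and $u\in\ell$. Here
$P=\PP^2$ and $E=\mathcal O(-1)\oplus\mathcal O(1)^{\oplus3}$. A point of $E$
is a triple $(\ell,u,\lambda)$ with $\ell\in\PP^2$, $u\in\ell$, and
$\lambda\colon\ell\to\C^3$ a linear map. It lies in $Y$ if at most one
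component of $\lambda$ is zero. The two maps are
\[
   s(u,\ell)=(\ell,\,u,\,\ell\hookrightarrow\C^3),\qquad
   r(\ell,u,\lambda)=\bigl(\lambda(u),\lambda(\ell)\bigr).
\]
With $y=y_{\hat1}$ we have $\Ch^*(E)=\Z[y]/(y^3)$. Each of the three subbundles
$\lambda_i=\lambda_j=0$ has class $y^2$, so $\Ch^*(X)=\Z[y]/(y^2)$.

\medskip\noindent
\textbf{A lattice that is not geometric.} Let $\LL$ consist of the sets
$\emptyset$, $1$, $2$, $3$, $12$, $23$, $123$, ordered by inclusion, and let
$\GG=\LL\setminus\{\emptyset\}$. Then $P=\PP^1\times\PP^1\times\PP^2$. In terms
of $a=y_{12}$, $b=y_{23}$ and $c=y_{123}$, the classes of the divisors $Z_G$
are
\begin{gather*}
   x_1=-a,\qquad x_2=c-a-b,\qquad x_3=-b,\\
   x_{12}=a-c,\qquad x_{23}=b-c,\qquad x_{123}=c .
\end{gather*}
We obtain $Y$ by deleting one subbundle for each of the six incomparable
pairs. Up to sign, their classes are
\[
  ab,\quad a(b-c),\quad b(a-c),\quad a(c-a-b),\quad b(c-a-b),\quad (a-c)(b-c).
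\]
These span all integral quadratic forms in $a,b,c$. Hence
$\Ch^*(X)=\Z[a,b,c]/(a,b,c)^2$, in agreement with the Hilbert series $1+3t$
found in \cite{FY}.

\end{document}
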